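\documentclass{amsart}
\usepackage{amsmath,amssymb,paralist}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ol}{\overline}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Posterior Contraction in Planar EIT]{Posterior Contraction in Planar EIT:\\ Typical Conductivities and Binary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the Bayesian posterior for planar EIT as the noise vanishes and the number of electrodes grows. For a fixed Whittle--Mat\'ern log-Gaussian prior of any smoothness $s>0$, cut off near the boundary, and a truth drawn from it, the posterior contracts uniformly at a logarithmic rate with every exponent below $s$. This follows from a stability estimate for Calder\'on's problem which holds outside a set of small prior probability. The stability exponents previously published for rough conductivities are of order $s^2$. For $s<1/2$ our rate is polynomially faster than the minimax rate over a ball in $C^s$. We also show that every non-degenerate level set prior is consistent at every measurable binary field.
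\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
In Electrical Impedance Tomography (EIT) one seeks the conductivity $\sigma$ of a body from currents and voltages on its surface. Dunlop and Stuart \cite{DS} gave a Bayesian formulation on function space, using the complete electrode model \cite{SCI} with log-Gaussian, star-shaped and level set priors. They proved that the posterior exists and is locally Lipschitz in the data, and compared the priors numerically. Their work leaves open whether the posterior approaches the true conductivity as the data improve, and how quickly.

The answer depends on the stability of Calder\'on's problem. In the plane the Dirichlet-to-Neumann map $\Lambda_\sigma$ determines every bounded measurable conductivity \cite{AP}. The inverse map is discontinuous, because of homogenisation \cite{AC,FKR}, and under a smoothness bound it is at best logarithmically continuous \cite{Ma}. Logarithmic estimates were proved for H\"older conductivities in \cite{BFR}, for fractional Sobolev conductivities in \cite{CFR}, and for general integral moduli in \cite{FP}. For smoothness $s\le1/2$ the estimate of \cite{CFR} has the form $|\log\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\||^{-cs^2}$, with $c$ depending on the contrast. The linearised problem suggests the exponent $s$.

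Abraham and Nickl \cite{AN} proved posterior contraction at a logarithmic rate in dimension at least three. Their conductivities have several derivatives, their prior is rescaled with the noise level, and their exponent is not identified. Finite dimensional models are treated in \cite{Bo}. The paper \cite{AKRT} studies rescaled geometric priors for inverse problems in which a stability estimate is available. The preprint \cite{Rand} constructs measures on smooth conductivities for which Lipschitz stability holds with high probability. Here the prior is prescribed, and its draws may be arbitrarily rough.

\subsection{Our Contribution}
We prove the following for the unit disc.
\begin{enumerate}[(i)]
\item For a Whittle--Mat\'ern log-Gaussian prior of any smoothness $s>0$, Calder\'on's problem is stable in $L^\infty$ with every logarithmic exponent below $s$, on a set of prior probability arbitrarily close to one (Theorem \ref{thm:stab}). The posterior, with no rescaling, contracts at the corresponding rate (Theorem \ref{thm:rate}). This is the main result.
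\item Any prior on fields with values between two known conductivities is consistent at every binary field in its support (Theorem \ref{thm:binary}). No regularity of the interface is required.
\end{enumerate}
A supporting example shows that the exceptional set in (i) is necessary: uniformly over a ball in $C^s$, no method achieves an exponent above $\min\{s,2s^2\}$.

The difficulty in (i) is that the exponentially growing solutions of \cite{AP}, with frequency $k$, carry a correction of size up to $|k|^{1-2s}$ in their exponent. For $s<1/2$ they therefore cannot be treated as perturbations of $e^{ikz}$. We show that this correction is almost deterministic, so that it cancels between two draws and never has to be computed. We use the generating pairs of Bers and Vekua \cite{Ve}. Combining a sensitivity estimate with concentration of measure is an idea from stochastic homogenisation \cite{GO}. Result (ii) builds on the compactness arguments of \cite{AC,FKR}.

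\subsection{Organisation of the Paper}
Section \ref{sec:fwd} contains the deterministic estimates for the forward model. Section \ref{sec:inv} treats the priors and the posterior. Section \ref{sec:low} gives lower bounds, and section \ref{sec:conc} lists conclusions and remaining questions.

\section{The Forward Model}\label{sec:fwd}
In subsection \ref{ssec:cem} we relate electrode data to continuum data. In subsection \ref{ssec:cgo} we reduce stability to a comparison of exponentially growing solutions on one circle of frequencies. In subsection \ref{ssec:sens} we estimate how these solutions depend on the conductivity. We write $X\lesssim Y$ for $X\le CY$.

\subsection{Problem Statement}\label{ssec:cem}
Let $D\subseteq\C$ be the unit disc. Divide $\partial D$ into $L$ equal arcs, the $l$th containing an electrode $e_l$ which covers a fixed fraction of it. The contact impedances $Z_l$ lie in a fixed compact subset of $(0,\infty)$. Given currents $I\in\mathbb R^L$ of zero sum, the potential solves $\nabla\cdot(\sigma\nabla v)=0$. Its current density $j=\sigma\,\partial v/\partial n$ vanishes off the electrodes, and
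\[
\int_{e_l}j\,\dee S=I_l,\qquad v+Z_lj=V_l\ \text{ on }e_l .
\]
With $\sum V_l=0$ this determines $V=R(\sigma)I$; see \cite{SCI}. We apply an orthonormal basis of zero-sum patterns $I^{(i)}$ and set $\cG(\sigma)=(R(\sigma)I^{(i)})_{i=1}^{L-1}$.

Let $\cN_\sigma$ be the inverse of $\Lambda_\sigma$ on functions of mean zero. Unlabelled norms are $H^{1/2}\to H^{-1/2}$ for $\Lambda$ and $L^2\to L^2$ for $\cN$. The Hilbert--Schmidt norm on $L^2$ is $\|\cdot\|_\HS$.

\begin{lemma}\label{lem:cem}
With constants depending on positive upper and lower bounds for $\sigma_1,\sigma_2$, but not on $L$,
\[
c\|\cN_{\sigma_1}-\cN_{\sigma_2}\|-CL^{-1/2}\le L^{-1}|\cG(\sigma_1)-\cG(\sigma_2)|\le C\|\cN_{\sigma_1}-\cN_{\sigma_2}\|_\HS .
\]
\end{lemma}
\begin{proof}
Write $J_iI$ for the current density associated with $\sigma_i$, and $Z=Z_l$ on $e_l$. If $j'$ is supported on the electrodes and has integrals $I'_l$ of zero sum, then
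\[
I'\cdot R(\sigma_i)I=\langle j',(\cN_{\sigma_i}+Z)J_iI\rangle.
\]
Hence $J_iI$ minimises $\langle j,(\cN_{\sigma_i}+Z)j\rangle$ among densities with the same integrals. Comparison with a piecewise constant density gives $\|J_iI\|_{L^2}^2\lesssim L|I|^2$. The same identity gives
\[
I'\cdot(R(\sigma_1)-R(\sigma_2))I=\langle J_1I',(\cN_{\sigma_1}-\cN_{\sigma_2})J_2I\rangle,
\]
which proves the upper bound.

For $f$ of mean zero with $\|f\|_{L^2}=1$, let $I_l$ be its integral over the $l$th arc. Then $|I|^2\lesssim L^{-1}$. The function $J_iI-f$ is bounded in $L^2$ and has mean zero on every arc, so its $H^{-1/2}$ norm is $O(L^{-1/2})$. Taking $I'=I$ proves the lower bound.
\end{proof}

Suppose that $\sigma_1=\sigma_2=1$ outside a fixed disc of radius less than one. Harmonic polynomials of high degree are exponentially small on that disc. The energy estimate therefore gives, as in \cite{Ma},
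\begin{equation}\label{eq:decay}
|\langle(\Lambda_{\sigma_1}-\Lambda_{\sigma_2})e^{ij\theta},e^{ij'\theta}\rangle|\le Ce^{-c\max\{|j|,|j'|\}},
\end{equation}
and likewise for $\cN$, with $c$ depending only on the radius. In particular $\cN_{\sigma_1}-\cN_{\sigma_2}$ is bounded from $H^{-1}$ to $H^1$. Interpolation and the identity $\Lambda_{\sigma_1}-\Lambda_{\sigma_2}=\Lambda_{\sigma_1}(\cN_{\sigma_2}-\cN_{\sigma_1})\Lambda_{\sigma_2}$ yield
\begin{equation}\label{eq:ND}
\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|\lesssim\|\cN_{\sigma_1}-\cN_{\sigma_2}\|^{1/2}.
\end{equation}

\subsection{Exponentially Growing Solutions}\label{ssec:cgo}
Let $u$ be real, continuous and supported in $D$. Put $\sigma=e^u$, $\mu=(1-\sigma)/(1+\sigma)$ and $e_{-k}(z)=e^{-2i\Re(kz)}$. We write $\cC=\db^{-1}$ for the Cauchy transform and $\mathcal B=\partial\cC$ for the Beurling transform. The latter is bounded on $L^p(\C)$ for $1<p<\infty$. Parts (i) and (ii) below are from \cite{AP}. Part (iii) is from \cite{BFR}, as stated for bounded conductivities in \cite[\S2]{CFR}.

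\begin{proposition}\label{prop:AP}
Let $\|u\|_\infty\le A$. The following hold with $C=C(A)$.
\begin{enumerate}[(i)]
\item For $k\in\C$ and $p>2$ close to $2$ there are unique $f_\pm\in W^{1,p}_{\rm loc}(\C)$ with $\db f_\pm=\pm\mu\ol{\partial f_\pm}$ and $f_\pm=e^{ikz}(1+O(1/z))$ at infinity. They satisfy $\Re(f_+\ol{f_-})>0$ and $f_\pm(z,0)=1$, and $e^{-C|k|}\le|f_\pm|\le e^{C|k|}$ on $\ol D$.
\item Put $v=\Re f_++i\Im f_-$ and $\tilde v=\Re f_-+i\Im f_+$. For fixed $z$, both $v$ and $i\tilde v$ are $C^1$ solutions of $\db_k\psi=-i\tau(k)\ol\psi$. Here $\tau$ is independent of $z$, and $|\tau|\le1$.
\item For two such conductivities, $|\tau_1(k)-\tau_2(k)|\le Ce^{C|k|}\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|$.
\end{enumerate}
\end{proposition}

Define
\begin{gather*}
G=\tfrac12(\sigma^{1/2}v+\sigma^{-1/2}\tilde v),\qquad H=\tfrac12(\sigma^{1/2}v-\sigma^{-1/2}\tilde v),\\
r=\ol H/G,\qquad \ell=\log(e^{-ikz}G).
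\end{gather*}
Since $|G|^2-|H|^2=\Re(f_+\ol{f_-})>0$, we have $|r|<1$. We take the continuous branch of $\ell$ which vanishes at $z=\infty$.

For $\alpha\in\mathbb R$ the function $f_\alpha=f_+\cos\alpha+if_-\sin\alpha$ is the solution of $\db f=\mu\ol{\partial f}$ asymptotic to $e^{i\alpha+ikz}$. It has no zeros, and
\begin{equation}\label{eq:g}
g_\alpha:=\sigma^{1/2}\Re f_\alpha+i\sigma^{-1/2}\Im f_\alpha=\frac{f_\alpha-\mu\ol{f_\alpha}}{\sqrt{1-\mu^2}}=e^{i\alpha}G+e^{-i\alpha}\ol H .
\end{equation}
Outside $D$ the function $r$ is holomorphic and tends to zero, so $|r|$ attains its maximum on $\ol D$. The Beltrami equation can also be written as
\begin{equation}\label{eq:P}
\sigma^{1/2}\,\dee\Re f_\alpha+i\sigma^{-1/2}\,\dee\Im f_\alpha=P_\alpha\,\dee z,\qquad P_\alpha=\sqrt{1-\mu^2}\,\partial f_\alpha .
\end{equation}

We need the following form of the similarity principle.

\begin{lemma}\label{lem:sim}
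Let $|a|\le A$ be supported in a closed disc $B$ of radius $\varrho$, with $A,\varrho\ge1$, and let $T\psi=\cC(a\ol\psi)$. Then $I-T$ is invertible on $C(B)$ and $\|(I-T)^{-1}\|\le e^{CA\varrho}$.
\end{lemma}
\begin{proof}
If $\psi=F+T\psi$, then $\eta=T\psi$ vanishes at infinity and solves $\db\eta=b\eta+a\ol F$ with $|b|\le|a|$. By Liouville's theorem $\eta=e^{\cC b}\cC(e^{-\cC b}a\ol F)$. Since $|\cC b|\lesssim A\varrho$, the bound follows. The operator $T$ is compact, so the Fredholm alternative gives invertibility.
\end{proof}

\begin{proposition}\label{prop:max}
Let $\|u_1\|_\infty,\|u_2\|_\infty\le A$, $n\ge1$ and $z\in\ol D$. Suppose that $|r_1(z,k)|\le1/2$ for $|k|=n$. Then, with $C=C(A)$,
\[
|u_1(z)-u_2(z)|\le C\max_{|k|=n}\frac{|G_1-G_2|+|H_1-H_2|}{|G_1|}(z,k)+Ce^{Cn}\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\| .
\]
\end{proposition}
\begin{proof}
All functions are regarded as functions of $k$ on the disc $|k|\le n$. The functions $G_1+H_1$ and $i(G_1-H_1)$ solve $\db\psi=-i\tau_1\ol\psi$. By Proposition \ref{prop:AP}, $G_2+H_2$ solves this equation up to an error of at most $Ce^{Cn}\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|$. Lemma \ref{lem:sim} provides $\eta$, with a bound of the same form, such that
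\[
\psi=(G_2+H_2)-(G_1+H_1)+\eta
\]
is an exact solution. As $|H_1|<|G_1|$, there is a unique $\omega$ with
\[
\psi=G_1\omega+H_1\ol\omega=(G_1+H_1)\Re\omega+i(G_1-H_1)\Im\omega .
\]
The equation is linear over $\mathbb R$, so $G_1\db\omega+H_1\db\ol\omega=0$. The ratio $|H_1/G_1|$ is continuous and less than one on the closed disc. Hence $\omega$ is quasiregular and obeys the maximum principle:
\[
|\omega(0)|\le\max_{|k|=n}|\omega|\le2\max_{|k|=n}|\psi/G_1| .
\]
At $k=0$ we have $\sigma_1^{1/2}\Re\omega=\sigma_2^{1/2}-\sigma_1^{1/2}+\Re\eta$. Since $|G_1|\ge e^{-Cn}$ by \eqref{eq:g} and Proposition \ref{prop:AP}(i), the result follows.
\end{proof}

\subsection{Dependence on the Conductivity}\label{ssec:sens}
Fix $t\in(0,1)$. In this subsection log-conductivities are supported in a fixed disc of radius less than one, $n=|k|$ is large, and
\begin{equation}\label{eq:theta}
\|u\|_{C^t}\le\vartheta n^t .
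\end{equation}
No constant will depend on $\|u\|_\infty$. Let $\phi_n$ be a radial mollifier at scale $1/n$ and put $u^*=u*\phi_n$. Define $G^*,H^*,g_\alpha^*,r^*,\ell^*$ as above, keeping $f_\pm$ but replacing the factors $\sigma^{\pm1/2}$ by $e^{\pm u^*/2}$.

\begin{lemma}\label{lem:grad}
Let $2<p_1<\infty$. If $\vartheta$ is small enough, there is $W\ge0$ with $\|W\|_{L^{p_1}(\C)}\lesssim n\vartheta$ such that, for $\alpha\in\{0,\pi/2\}$,
\[
|\ell-\ell^*|+|r-r^*|\lesssim\vartheta,\qquad|\nabla\ell^*|+|\nabla r^*|\lesssim W,\qquad|P_\alpha|\lesssim(n+W)|G| .
\]
Consequently $\ell$ and $r$ oscillate by $O(n^{2/p_1}\vartheta)$ on discs of radius $2/n$.
\end{lemma}
\begin{proof}
Put $d=(u^*-u)/2$, so that $|d|\lesssim\vartheta$ and $|\nabla u^*|\lesssim n\vartheta$. The first bound follows from $G^*=G\cosh d+H\sinh d$ and $H^*=H\cosh d+G\sinh d$. By \eqref{eq:P},
\begin{equation}\label{eq:dg}
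\partial g^*_\alpha=P_\alpha\cosh d+\tfrac12\ol{g^*_\alpha}\,\partial u^*,\qquad
\db g^*_\alpha=\ol{P_\alpha}\sinh d+\tfrac12\ol{g^*_\alpha}\,\db u^* .
\end{equation}
Write $g^*_\alpha=\exp(i\alpha+ikz+\rho_\alpha)$ with $\rho_\alpha=O(1/z)$. Then $\db\rho_\alpha$ is supported in $D$ and $|\db\rho_\alpha|\lesssim\vartheta(|\partial\rho_\alpha|+n)$. Thus $\db\rho_\alpha=a\mathcal B\db\rho_\alpha+b$, where $|a|\lesssim\vartheta$ and $|b|\lesssim n\vartheta\mathbf 1_D$. The Neumann series converges in both $L^2$ and $L^{p_1}$, so $W=|\nabla\rho_0|+|\nabla\rho_{\pi/2}|$ has the stated norm.

The gradient bounds follow from $|r^*|<1$ and
\[
e^{\ell^*}=\tfrac12(e^{\rho_0}+e^{\rho_{\pi/2}}),\qquad r^*=\tanh\tfrac12(\rho_0-\rho_{\pi/2}).
\]
The bound on $P_\alpha$ follows from \eqref{eq:dg}, and the last assertion from Morrey's inequality.
\end{proof}

For $2<p\le3$ define
\[
[h]=\inf\big(\|h_1\|_\infty+n\|h_1\|_{L^p}+n^{-1}\|\nabla^2h_2\|_{L^p}+\vartheta\|\nabla h_2\|_{L^p}\big),
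\]
the infimum being over real decompositions $h=h_1+h_2$ with $h_2\in C_c^\infty(D)$. The next estimate requires $r$ to be small, but allows $\ell$ to be arbitrarily large.

\begin{proposition}\label{prop:sens}
There are $c_0,\vartheta_0,C_0>0$ with the following property. Suppose that $u$ and $u+h$ satisfy \eqref{eq:theta} with $\vartheta\le\vartheta_0$, that $\|r(u)\|_\infty\le c_0$, and that $C_0[h]<c_0$. Then
\[
\|\ell(u+h)-\ell(u)\|_\infty+\|r(u+h)-r(u)\|_\infty\le C_0[h].
\]
\end{proposition}
\begin{proof}
We have $e^{-ikz}f_\alpha=e^{i\alpha}+\cC\psi$, where
\[
\psi-\mu e_{-k}\ol{(\mathcal B\psi+ik\cC\psi)}=\mu e_{-k}\ol{ike^{i\alpha}} .
\]
On $L^q(D)$, with $q>2$ close to $2$, the operator on the left is invertible plus compact. It is injective by Proposition \ref{prop:AP}(i), and so invertible. Hence $f_\alpha$ is continuously differentiable along the segment from $u$ to $u+h$; a dot denotes this derivative. By a continuity argument it suffices to prove $|\dot\ell|+|\dot r|\le C_0[h]$ at points of the segment where $\|r\|_\infty\le2c_0$.

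Fix $\alpha\in\{0,\pi/2\}$, drop it from the notation, and fix a decomposition $h=h_1+h_2$. Define $\omega$ by
\[
F:=\dot f+\tfrac12h_2\ol f=f_0\Re\omega+f_{\pi/2}\Im\omega .
\]
Then $\omega=O(1/z)$ at infinity and $\nabla\omega\in L^2(\C)$. By \eqref{eq:g},
\begin{equation}\label{eq:gdot}
\dot g=G\omega+\ol H\ol\omega+\tfrac12h_1\ol g .
\end{equation}
Since $\dot\mu=-\tfrac12h(1-\mu^2)$, differentiating the Beltrami equation gives
\[
\db F-\mu\ol{\partial F}=\tfrac12(\ol f-\mu f)\db h_2-\tfrac12h_1(1-\mu^2)\ol{\partial f}.
\]
Because $f_0$ and $f_{\pi/2}$ are solutions, the left side equals $\sqrt{1-\mu^2}\,(G\db\omega+\ol H\db\ol\omega)$. Therefore
\begin{equation}\label{eq:omega}
\db\omega+r\db\ol\omega=\frac{\ol g\,\db h_2-h_1\ol P}{2G}.
\end{equation}

The first source term oscillates at frequency $2n$, and we remove it with a corrector. Put
\[
E=\ol{g^*}/G^*=e_{-k}\,e^{-2i\Im\ell^*}\big(e^{-i\alpha}+e^{i\alpha}\ol{r^*}\big).
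\]
Lemma \ref{lem:grad} gives $|E-\ol g/G|\lesssim\vartheta$, $|\nabla E|\lesssim n+W$ and $\db E=-i\ol kE+O(W)$. Let $a=i\db h_2/(2\ol k)$ and define $\omega_0$ by $\omega_0+r^*\ol{\omega_0}=aE$. For small $c_0$ and $\vartheta_0$ we have $|r^*|\le1/2$, so that $|\omega_0|\lesssim|a|$ and $|\nabla\omega_0|\lesssim|\nabla a|+(n+W)|a|$. Moreover
\[
\db\omega_0+r\db\ol{\omega_0}=\db(aE)-\ol{\omega_0}\,\db r^*+(r-r^*)\db\ol{\omega_0}.
\]
Subtracting this from \eqref{eq:omega}, we find that $\omega_1=\omega-\omega_0$ satisfies
\[
|\db\omega_1+r\db\ol{\omega_1}|\lesssim(n+W)|h_1|+n^{-1}|\nabla^2h_2|+(\vartheta+W/n)|\nabla h_2| .
\]

Choose $p_1$ so large that $1/p_0:=1/p+1/p_1<1/2$. The right side is supported in $D$. For a nearly optimal decomposition, H\"older's inequality bounds its norm in $L^{3/2}\cap L^{p_0}$ by $C[h]$. Now $\db\ol{\omega_1}=\ol{\mathcal B\db\omega_1}$. If $c_0$ is small, the Neumann series converges in $L^q$ for $3/2\le q\le3$, and so $\db\omega_1$ obeys the same bound. Hence $\|\omega_1\|_\infty=\|\cC\db\omega_1\|_\infty\lesssim[h]$. Also $\|\omega_0\|_\infty\lesssim n^{-1}\|\nabla^2h_2\|_{L^p}\lesssim[h]$.

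By \eqref{eq:gdot} we conclude that $|\dot g_\alpha|\lesssim[h]|G|$ for both values of $\alpha$. Thus $|\dot G|+|\dot H|\lesssim[h]|G|$, which bounds $\dot\ell$ and $\dot r$.
\end{proof}

\section{The Inverse Problem}\label{sec:inv}
In subsection \ref{ssec:prior} we introduce the priors and prove a stability property for each. In subsection \ref{ssec:post} we deduce contraction of the posterior.

\subsection{Choices of Prior}\label{ssec:prior}
\subsubsection{Log-Gaussian prior}
Let $s>0$. Let $w$ be the centred stationary Gaussian field on $\mathbb R^2$ whose covariance is a positive multiple of $(\kappa^2-\Delta)^{-1-s}$, where $\kappa>0$. Its Cameron--Martin space is $H^{1+s}(\mathbb R^2)$. For every $t<s$ it lies locally in $C^t$, and these norms have Gaussian tails. Fix a real $\chi\in C_c^\infty(D)$ equal to one for $|z|\le1/2$. The prior $\mu_0$ is the law of $u=\chi w$, and $\sigma=e^u$.

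\begin{theorem}[Stability for Typical Conductivities]\label{thm:stab}
Let $s>0$. For all $\eps,\delta>0$ there are a Borel set $\mathcal K\subseteq C(\ol D)$ with $\mu_0(\mathcal K)\ge1-\delta$ and a constant $C$ such that
\[
\|u_1-u_2\|_\infty\le C\big|\log\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|\big|^{-s+\eps}
\]
for all $u_1,u_2\in\mathcal K$ with $\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|\le1/2$.
\end{theorem}

For rough fields the proof rests on the following concentration result.

\begin{proposition}\label{prop:conc}
Let $0<s\le1$ and $0<\eps<s/10$. For every large $n$ there is a deterministic function $\ell^\circ(z,k)$ such that, with $\mu_0$-probability at least $1-e^{-n^\eps}$,
\[
\sup_{z\in\ol D,\ |k|=n}\big(|\ell-\ell^\circ|+|r|\big)\le Cn^{-s+3\eps}.
\]
\end{proposition}
\begin{proof}
Take $t=s-\eps$, $1-2/p=\eps$ and $p_1\ge2/\eps$. Write $\|w\|$ for the $C^t$ norm on $\{|z|\le2\}$. Every log-conductivity to which we apply subsection \ref{ssec:sens} will have $C^t$ norm at most $C_1n^\eps$, so we take $\vartheta=C_1n^{-s+2\eps}$. Put $\delta_n=n^{-s+3\eps}$.

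Choose $h_2=h*\phi_n$ and use the embedding $H^{1+s}\subseteq W^{1+s-\eps,p}\cap C^t$. Alternatively choose $h_2=0$. For $h$ supported in a fixed smaller disc, these choices give
\begin{equation}\label{eq:three}
[h]\lesssim\vartheta\|h\|_{H^{1+s}},\qquad[h]\lesssim n^{1-t}\|h\|_{C^t},\qquad[h]\lesssim n\|h\|_\infty .
\end{equation}
Fix $k$ with $|k|=n$. For $\lambda\in[0,1]$ let $u_\lambda=\lambda\chi w$ and
\[
\mathcal A_\lambda=\{\|w\|\le n^\eps,\ \|r(u_\lambda)\|_\infty\le c_0\}.
\]
In the first two steps we assume that $\mathbb P(\mathcal A_\lambda)\ge3/4$.

\emph{Step 1: concentration.} Fix $z$. Let $X$ be the real or imaginary part of $\ell(u_\lambda)(z)$ or $r(u_\lambda)(z)$, and let $m$ be a median of $X$. The sets $\mathcal A_\lambda\cap\{X\le m\}$ and $\mathcal A_\lambda\cap\{X\ge m\}$ have probability at least $1/4$. By the Gaussian isoperimetric inequality \cite{Bor}, the sum of either set and the Cameron--Martin ball of radius $n^\eps$ has probability at least $1-\exp(-cn^{2\eps})$.

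By Proposition \ref{prop:sens} and the first bound in \eqref{eq:three}, adding an element of this ball to a point of $\mathcal A_\lambda$ changes $X$ by $O(\vartheta n^\eps)=O(\delta_n)$. Hence there are deterministic $\ell^\circ(z)$ and $r^\circ(z)$ with
\begin{equation}\label{eq:point}
\mathbb P\big(|\ell(u_\lambda)(z)-\ell^\circ(z)|+|r(u_\lambda)(z)-r^\circ(z)|>C\delta_n\big)\le8\exp(-cn^{2\eps}).
\end{equation}

\emph{Step 2: $r^\circ$ is small.} Let $y=\pi/(2k)$ and $\hat u=u_\lambda(\cdot+y)$. Since $e^{iky}=i$, uniqueness gives $f_\alpha(z;\hat u)=f_{\alpha-\pi/2}(z+y;u_\lambda)$. By \eqref{eq:g} this means that
\[
r(\hat u)(z)=-r(u_\lambda)(z+y).
\]
The field $u'=\lambda\chi\,w(\cdot+y)$ has the same law as $u_\lambda$. It differs from $\hat u$ only through the translation of $\chi$, so $\|u'-\hat u\|_{C^t}\lesssim n^{\eps-1}$ on $\mathcal A_\lambda$. The second bound in \eqref{eq:three} gives $[u'-\hat u]\lesssim\vartheta$. Apply Proposition \ref{prop:sens} at $\hat u$, and then the oscillation bound of Lemma \ref{lem:grad}. We obtain
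\[
|r(u')(z)+r(u_\lambda)(z)|\lesssim\delta_n\quad\text{on }\mathcal A_\lambda .
\]
By \eqref{eq:point}, both terms are within $C\delta_n$ of $r^\circ(z)$ on a subset of $\mathcal A_\lambda$ of positive probability. Therefore $|r^\circ(z)|\lesssim\delta_n$.

\emph{Step 3: induction on $\lambda$.} Apply \eqref{eq:point} on a $1/n$-net of $\ol D$, extend $\ell^\circ$ from the nearest point of the net, and use Lemma \ref{lem:grad} again. With probability at least $1-Cn^2\exp(-cn^{2\eps})$ we have
\begin{equation}\label{eq:unif}
\|w\|\le n^\eps,\qquad\sup_{\ol D}\big(|\ell(u_\lambda)-\ell^\circ|+|r(u_\lambda)|\big)\lesssim\delta_n .
\end{equation}
On this event $[n^{-2}\chi w]\lesssim n^{\eps-1}$. Proposition \ref{prop:sens} then shows that the event is contained in $\mathcal A_{\lambda+n^{-2}}$. Thus, for large $n$, $\mathbb P(\mathcal A_\lambda)\ge3/4$ implies $\mathbb P(\mathcal A_{\lambda+n^{-2}})\ge3/4$. Only this inequality is passed from one step to the next, so no constants accumulate. It holds at $\lambda=0$, where $r=0$. Hence \eqref{eq:unif} holds at $\lambda=1$ with the stated probability.

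\emph{Step 4: uniformity in $k$.} We have
\[
\ell(z,ke^{i\theta};u)=\ell(e^{i\theta}z,k;u(e^{-i\theta}\cdot)),
\]
and similarly for $r$. If $|\theta|\le n^{-3/t}$, the rotation changes $u$ by $O(n^{\eps-3})$ in $L^\infty$. By Proposition \ref{prop:sens}, the third bound in \eqref{eq:three} and Lemma \ref{lem:grad}, the estimate \eqref{eq:unif} at $k$ implies the same estimate at $ke^{i\theta}$. A union bound over $O(n^{3/t})$ directions completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Take $\eps$ small and put $t=s-\eps$. Choose $A$ with $\mu_0(\|u\|_{C^t}>A)<\delta/2$. We construct sets $\mathcal K_n$, with $\sum_n\mu_0(\mathcal K_n^c)<\infty$, such that for large $n$
\begin{equation}\label{eq:main}
\|u_1-u_2\|_\infty\le Cn^{-s+3\eps}+Ce^{Cn}\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|
\end{equation}
whenever $u_i\in\mathcal K_n$ and $\|u_i\|_{C^t}\le A$. We then take $\mathcal K=\{\|u\|_{C^t}\le A\}\cap\bigcap_{n\ge n_0}\mathcal K_n$ with $n_0$ large. Choosing $n$ to be a small multiple of $|\log\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\||$ proves the theorem with $3\eps$ in place of $\eps$.

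If $s\le1$, let $\mathcal K_n$ be the event in Proposition \ref{prop:conc}. On it $G_2/G_1-1$, $r_1$ and $r_2$ are all $O(n^{-s+3\eps})$ for $|k|=n$. Proposition \ref{prop:max} gives \eqref{eq:main}.

Now let $s>1$, and assume $s-3\eps>1$. Put $q=\db u/2$ and $T\psi=\cC(qe_{-k}\ol\psi)$. Equation \eqref{eq:dg} holds with $u^*=u$, so $m=e^{-ikz}g_\alpha$ solves $m=e^{i\alpha}+Tm$. Write $q=q^\flat+q^\sharp$, where $q^\flat$ is a smooth Fourier truncation to frequencies $|\xi|\le n$, with symbol equal to one for $|\xi|\le n/2$. The frequency of $e_{-k}$ has modulus $2n$, so
\begin{equation}\label{eq:low}
\cC(q^\flat e_{-k})=e_{-k}\,(K_k*q),\qquad\|K_k\|_{L^1}\lesssim n^{-1},
\end{equation}
where $K_k$ is a rescaled Schwartz function depending smoothly on $k$.

The variable $\cC(q^\sharp e_{-k})(z)$ is centred Gaussian. Its standard deviation is bounded by a multiple of its supremum as $w$ ranges over the unit ball of $H^{1+s}$. With $1-2/p=\eps$ and $p'$ the conjugate exponent, on that ball
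\[
|\cC(q^\sharp e_{-k})(z)|\lesssim\|q^\sharp\|_{L^p}+\|q^\sharp\|_{L^{p'}}\lesssim n^{-s+\eps}.
\]
As a function of $(z,k)$ the variable is $1/2$-H\"older, with constant at most $n^C\|q\|_\infty$. A union bound over a net therefore shows that
\[
\mathcal K_n=\Big\{\sup_{z\in\ol D,\,|k|=n}|\cC(q^\sharp e_{-k})|\le n^{-s+2\eps}\Big\}
\]
has a complement of summable probability.

On $\mathcal K_n$ we have $\|T1\|_\infty\lesssim1/n$ by \eqref{eq:low}, the norm being taken on $\ol D$. Lemma \ref{lem:sim} gives $m=e^{i\alpha}+O(1/n)$. Hence $e^{-ikz}G=1+O(1/n)$ and $r=O(1/n)$. For two conductivities,
\[
m_1-m_2=(I-T_1)^{-1}\big[e^{-i\alpha}(T_1-T_2)1+(T_1-T_2)(m_2-e^{i\alpha})\big].
\]
Applying \eqref{eq:low} to $q_1-q_2$, we get
\[
\|m_1-m_2\|_\infty\lesssim n^{-s+2\eps}+n^{-1}\|\nabla(u_1-u_2)\|_\infty .
\]
By interpolation, the last term is at most $c\|u_1-u_2\|_\infty+C_cAn^{-t}$ for any $c>0$. Insert this in Proposition \ref{prop:max} and take $c$ small. This gives \eqref{eq:main}.
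\end{proof}

\subsubsection{Star-shaped and level set priors}
Fix $0<a<b$. Let $\mathcal S$ be the set of measurable $\sigma:D\to[a,b]$, with the $L^1$ metric. Call $\sigma$ \emph{binary} if it takes only the values $a$ and $b$. The two-phase star-shaped and level set priors of \cite{DS} are probability measures on $\mathcal S$. No cutoff is needed here.

Consider the level set prior obtained by thresholding a non-degenerate Gaussian measure on $C(\ol D)$. Its support contains every binary field. Indeed, any binary field is an $L^1$ limit of thresholded continuous functions whose level sets are null. Thresholding is continuous into $L^1$ at such functions \cite[\S3.1.3]{DS}, and the Gaussian measure charges all their neighbourhoods.

\begin{proposition}\label{prop:rigid}
Let $\sigma^\dagger$ be binary and let $\sigma_m\in\mathcal S$. If $\|\cN_{\sigma_m}-\cN_{\sigma^\dagger}\|\to0$, then $\sigma_m\to\sigma^\dagger$ in $L^1$. Conversely, convergence in $L^1$ implies $\|\cN_{\sigma_m}-\cN_{\sigma^\dagger}\|_\HS\to0$.
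\end{proposition}
\begin{proof}
Any subsequence has a further subsequence along which $\sigma_m\rightharpoonup\sigma_+$ and $1/\sigma_m\rightharpoonup1/\sigma_-$ weakly-$*$, and $\sigma_m$ $H$-converges to a symmetric matrix field $M$. The standard properties of $H$-convergence \cite{Ta} give
\[
a\le\sigma_-\le M\le\sigma_+\le b,
\]
and weak convergence of the solutions of Neumann problems. Hence $\Lambda_M=\Lambda_{\sigma^\dagger}$.

By \cite[Theorem 1]{ALP}, two uniformly elliptic symmetric conductivities on $D$ with the same Dirichlet-to-Neumann map differ by push-forward under a quasiconformal map $F$ fixing $\partial D$. Thus $\det M=(\sigma^\dagger\circ F^{-1})^2\in\{a^2,b^2\}$ almost everywhere. The eigenvalues of $M$ lie in $[a,b]$, so $M$ is scalar. The uniqueness theorem of \cite{AP} now gives $M=\sigma^\dagger$.

It follows that $\sigma_+=b$ on $\{\sigma^\dagger=b\}$ and $\sigma_-=a$ on $\{\sigma^\dagger=a\}$. The non-negative functions $b-\sigma_m$ and $1/a-1/\sigma_m$ tend weakly to zero on these respective sets, and therefore in $L^1$.

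For the converse, write $\cN_{\sigma_m}-\cN_{\sigma^\dagger}=SX_mS$, where $S$ is the Fourier multiplier $|j|^{-1/2}$. The operators $X_m$ are uniformly bounded and tend weakly to zero. Since $S$ belongs to the Schatten class of order four, $SX_mS\to0$ in Hilbert--Schmidt norm.
\end{proof}

\subsection{The Likelihood and Posterior Distribution}\label{ssec:post}
The data are $y=\cG(\sigma^\dagger)+\gamma\xi$, where $\xi$ is a standard Gaussian vector in $\mathbb R^{L(L-1)}$. As in \cite{DS}, the posterior is given by
\[
\frac{\dee\mu^y}{\dee\mu_0}\propto\exp\Big(-\frac{|y-\cG(\sigma)|^2}{2\gamma^2}\Big).
\]
In both theorems below $\gamma\to0$ and $L\to\infty$, at arbitrary relative speeds.

\begin{theorem}[Rate of Contraction]\label{thm:rate}
Let $\mu_0$ be the log-Gaussian prior with smoothness $s>0$, and let $u^\dagger\sim\mu_0$ be independent of $\xi$. Then for every $\eps>0$,
\[
\mathbb E\,\mu^y\Big(u:\|u-u^\dagger\|_\infty>|\log(\gamma+L^{-1})|^{-s+\eps}\Big)\to0 .
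\]
\end{theorem}
\begin{proof}
Given $y$, draw $u$ from $\mu^y$. Then $(u,y)$ and $(u^\dagger,y)$ have the same law. Take $\mathcal K$ from Theorem \ref{thm:stab} with $\eps/2$ in place of $\eps$. With probability at least $1-2\delta-o(1)$, both $u$ and $u^\dagger$ lie in $\mathcal K$, and both $\cG(\sigma)$ and $\cG(\sigma^\dagger)$ lie within $2\gamma L$ of $y$. On this event Lemma \ref{lem:cem} and \eqref{eq:ND} give
\[
\|\Lambda_\sigma-\Lambda_{\sigma^\dagger}\|\lesssim(\gamma+L^{-1/2})^{1/2}.
\]
Apply Theorem \ref{thm:stab}, and then let $\delta\to0$.
\end{proof}

\begin{theorem}[Consistency at Binary Fields]\label{thm:binary}
Let $\mu_0$ be any Borel probability measure on $\mathcal S$, and let $\sigma^\dagger$ be any binary field in its support. Then for every $\delta>0$,
\[
\mu^y\big(\sigma:\|\sigma-\sigma^\dagger\|_{L^1}>\delta\big)\to0\quad\text{in probability}.
\]
For a non-degenerate level set prior this holds at every measurable binary field.
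\end{theorem}
\begin{proof}
By Proposition \ref{prop:rigid} and Lemma \ref{lem:cem} there is $c>0$ such that, for large $L$, $|\cG(\sigma)-\cG(\sigma^\dagger)|\ge4cL$ whenever $\|\sigma-\sigma^\dagger\|_{L^1}>\delta$. By the same results there is a ball $B$ about $\sigma^\dagger$, independent of $L$, on which this distance is at most $cL$. With probability tending to one we have $\gamma|\xi|\le cL$. The posterior mass in question is then at most $\mu_0(B)^{-1}\exp(-5c^2L^2/2\gamma^2)$.
\end{proof}

\section{Limits of Recovery}\label{sec:low}
Throughout this section $L\le\gamma^{-b_0}$ for some fixed $b_0$. In subsection \ref{ssec:avg} we show that a logarithmic rate is unavoidable on average. In subsection \ref{ssec:worst} we give the example which shows that Theorems \ref{thm:stab} and \ref{thm:rate} have no uniform version for $s<1/2$. The preceding results do not depend on this section.

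\subsection{The Average Case}\label{ssec:avg}
\begin{proposition}\label{prop:avg}
In the setting of Theorem \ref{thm:rate} there is $c>0$ such that every estimator $\hat u(y)$ satisfies
\[
\mathbb P\big(\|\hat u-u^\dagger\|_\infty\le c|\log\gamma|^{-3s/2}\big)\to0.
\]
\end{proposition}
\begin{proof}
We follow the counting argument of \cite{Ma}. Put $n=|\log\gamma|$ and fix $A$. By \eqref{eq:decay}, for large $n$ the set $\{\|u\|_\infty\le A\}$ splits into $e^{Cn^3}$ cells, on each of which $\cN_\sigma$ varies by at most $\gamma^{b_0+2}$ in Hilbert--Schmidt norm. Here $C$ is independent of $A$. By Lemma \ref{lem:cem}, generating $y$ from a fixed representative of the cell changes its law by $O(\gamma)$ in total variation. Given $\xi$, the estimator then takes at most $e^{Cn^3}$ values.

Take a grid of spacing $h$ in $\{|z|<1/2\}$. A bump of width $h$ and height $h^s$ has bounded $H^{1+s}$ norm. Hence the conditional variance of $u$ at one grid point, given the others, is at least $c'h^{2s}$. It follows that every $L^\infty$ ball of radius $c''h^s$ has prior mass at most $\exp(-c''h^{-2})$. Take $h^{-2}$ to be a large multiple of $n^3$, and finally let $A\to\infty$.
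\end{proof}

\subsection{The Worst Case}\label{ssec:worst}
\begin{proposition}\label{prop:worst}
Let $s,\eps>0$. For all large $N$ there are $u_1,u_2$, supported in $\{|z|\le1/2\}$, with $\|u_i\|_{C^s}\le1$ and
\[
\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|\le e^{-cN},\qquad\|u_1-u_2\|_\infty\ge N^{-\min\{s,2s^2\}-\eps}.
\]
\end{proposition}

When $N$ is a large multiple of $|\log\gamma|$, Lemma \ref{lem:cem} shows that the two laws of $y$ merge in total variation. So no estimator has an exponent above $\min\{s,2s^2\}$ uniformly on the unit ball of $C^s$.

For $s<1/2$ we construct a finely structured annulus whose mirror image differs from it by a rotation of the interior. This imitates the change of variables invariance of anisotropic conductivities \cite{ALP}. We first set up the tools.

A \emph{layer} is a small, real, continuous, compactly supported function $\nu$ on the cylinder $z=x+i\theta$, $\theta\in\mathbb R/2\pi\mathbb Z$. Its conductivity is $\sigma=(1+\nu)/(1-\nu)$, and its mirror image is $\nu(x,-\theta)$. For real $\zeta$ with $0<|\zeta|\le1/4$, consider solutions $v$ such that $e^{-i\zeta\theta}v$ is periodic and all modes other than $e^{i\zeta\theta}$ decay as $x\to\pm\infty$. On each side of the layer the remaining mode is a combination of $e^{\zeta z}$ and $e^{-\zeta\ol z}$. Let $\mathcal T(\zeta)$ map the left coefficients to the right ones. The \emph{phase} of the layer is $\varphi(\zeta)=(2i)^{-1}\log\det\mathcal T(\zeta)$, with the branch fixed by scaling $\nu$ to zero.

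The equation for $v$ is equivalent to
\[
\db X_1=-\partial(\nu X_2),\qquad\partial X_2=-\db(\nu X_1),\qquad X=\tfrac12(\sigma+1)(\partial v,\db v).
\]
Let $b_\alpha(z)=\pi^{-1}\partial_z\big(e^{\alpha z}/(e^z-1)\big)$. Using principal value convolutions over one period, set
\begin{align*}
K_+X&=\big(b_{1+\zeta}(z)*\nu X_2,\ b_{1-\zeta}(\ol z)*\nu X_1\big),\\
K_-X&=\big(b_{\zeta}(z)*\nu X_2,\ b_{-\zeta}(\ol z)*\nu X_1\big).
\end{align*}
Expanding the kernels in Fourier series shows that $(I+K_+)X$ is $(\partial,\db)$ applied to the remaining mode on the left, and $(I+K_-)X$ is the same on the right. The difference $K_+-K_-$ has rank two, so $\det\mathcal T=\det\big((I+K_-)(I+K_+)^{-1}\big)$.

Remove the factor $e^{i\zeta\theta}$ and work on $L^2(\operatorname{supp}\nu)$. Let $K_0$ be $K_-$ with its kernel smoothly cut off to $|x|\le1$, and put $S_\pm=K_\pm-K_0$. Then
\begin{equation}\label{eq:det}
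2i\varphi=\log\det\big(I+(I+K_0)^{-1}S_-\big)-\log\det\big(I+(I+K_0)^{-1}S_+\big).
\end{equation}
This formula extends $\varphi$ to complex $\zeta$. Let
\[
Q=\{|\Re\zeta|\le1/2,\ |\Im\zeta|\le3\log^2N\}.
\]

\begin{lemma}\label{lem:phase}
The phase is odd in $\zeta$, is real for real $\zeta$, and changes sign under mirror reflection. Its Taylor series in $\nu$ begins with
\[
\varphi_2=\pi^{-2}\,\mathrm{p.v.}\!\iint\nu(z_1)\nu(z_2)k_\zeta(z_1-z_2),\qquad
k_\zeta(z)=\zeta e^{2\zeta x}\Big(\Im\frac{e^z}{(e^z-1)^2}-\zeta\Im\frac1{e^z-1}\Big).
\]
Moreover, there are $c,C>0$ such that the following hold for large $N$.
\begin{enumerate}[(i)]
\item If $\nu$ has length at most $N$ and $\|\nu\|_\infty\le N^{-C}$, then $\varphi$ is holomorphic on $Q$, and $|\varphi-\varphi_2|\le N^C\|\nu\|_\infty^3$ there.
\item If $\|\nu\|_\infty\le c$, then $\varphi$ is holomorphic for $|\zeta|\le1/4$. If in addition $\nu$ has length at most $N^2$ and is a sum of layers at mutual distance at least $N^\eps$, then $\varphi$ is the sum of their phases up to $O(\exp(-N^\eps/8))$.
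\end{enumerate}
\end{lemma}
\begin{proof}
The convolution kernels of $S_\pm$ are smooth. After multiplication by $e^{\mp x/2}$, they and their derivatives are $O\big((1+|\zeta|)^Ce^{-(1/2-|\Re\zeta|)|x|}\big)$. This multiplication is a conjugation and leaves each determinant unchanged.

In case (i), the norm of $K_0$ and the trace norms of $S_\pm$ are therefore at most a fixed power of $N$ times $\|\nu\|_\infty$. We may expand \eqref{eq:det} in traces. The linear term vanishes because the operators are off-diagonal. The quadratic term is $\frac12\operatorname{tr}(K_+^2-K_-^2)$. The identities $b_\alpha(-z)=b_{1-\alpha}(z)$ and $b_{1+\zeta}-b_\zeta=\pi^{-1}\zeta e^{\zeta z}$ turn it into $2i\varphi_2$.

In case (ii) the kernels decay like $e^{-|x|/4}$, so all operator norms are $O(\|\nu\|_\infty)$. The blocks joining different layers have total trace norm at most $N^C\exp(-N^\eps/4)$. Deleting them factorises the determinants.

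For the symmetries let $\zeta$ be real. The matrix which takes the values of the remaining mode, at one point on each side, to its outward derivatives is Hermitian, by Green's formula. If $m_{12}$ is its off-diagonal entry, solving for the right Cauchy data in terms of the left gives
\begin{equation}\label{eq:herm}
\det\mathcal T=\ol{m_{12}}/m_{12}.
\end{equation}
Both $\zeta\mapsto-\zeta$ and mirror reflection conjugate this matrix.
\end{proof}

\begin{lemma}\label{lem:corr}
There is $B$ such that the following holds for large $N$. Let $\psi$ be holomorphic on $Q$, odd, and real on the real axis, with $|\psi|\le N^{-B}$. Then there is a layer, of length at most $N$ and Lipschitz norm at most $N^{-2}$, whose phase is $\psi+O(e^{-cN})$ on $[-1/4,1/4]$.
\end{lemma}
\begin{proof}
Put $\Gamma(\zeta,x)=\zeta\cosh x\,\partial_x(\cosh2\zeta x/\cosh^2x)$. A direct computation gives
\[
k_\zeta(x+i\pi/2)+k_\zeta(-x-i\pi/2)=\tfrac12\Gamma(\zeta,x).
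\]
We first represent $\psi$ as an integral of $\Gamma$. Let $\Theta=\exp(-\frac12\cos(\zeta/\log N))$ and $\Psi=1-(1-\Theta)^N$. On $Q$, either $|\Theta|\le1/N$, or else $|\Theta|\le1$ and $|\arg\Theta|\le\pi/3$. Hence $|1-\Theta|\le1+1/N$ and $|\Psi|\le4$. Also $|\Psi-1|\le2^{-N}$ on the real axis, and $|\Psi|\le e^{-N}$ on the horizontal sides of $Q$.

Apply Cauchy's formula to the even function $\Psi\psi/\zeta$. On the right side of $Q$ use
\[
\frac1{\zeta'-\zeta}+\frac1{\zeta'+\zeta}=4\int_0^\infty e^{-2\zeta'x}\cosh2\zeta x\,\dee x.
\]
For $\zeta\in[-1/4,1/4]$ we obtain
\[
\psi(\zeta)=\zeta\int_0^\infty F(x)\cosh2\zeta x\,\dee x+O(e^{-cN})\|\psi\|_\infty,
\]
where $F$ is real and $|F(x)|\lesssim e^{-x}\log^2N\,\|\psi\|_\infty$. Let $\mathcal R\psi$ be the function $-(\cosh x)^{-1}\int_0^xF\cosh^2$ for $x\ge0$, cut off smoothly between $N/4$ and $N/2$, and zero for $x<0$. The operator $\mathcal R$ is linear, and $\mathcal R\psi$ has Lipschitz norm at most $N\|\psi\|_\infty$. Integration by parts gives
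\begin{equation}\label{eq:rep}
\int\mathcal R\psi(x)\,\Gamma(\zeta,x)\,\dee x=\psi(\zeta)+O(e^{-cN})\|\psi\|_\infty,\qquad\zeta\in[-1/4,1/4] .
\end{equation}

Put $\eta=N^{-B}$ and $\delta=\eta^{1/20}$, and let $m_\delta$ be an even mollifier of width $\delta$ in one variable. Let $\mathcal X$ be the set of real functions supported in $[0,N/2]$ with Lipschitz norm at most $2N\eta$. For $f\in\mathcal X$ take
\[
\nu=\eta^{1/2}m_\delta(x)m_\delta(\theta)+2\pi^2\eta^{-1/2}f(x)m_\delta(\theta-\pi/2).
\]
Each term alone contributes nothing to $\varphi_2$, because $k_\zeta$ is odd in $\theta$. Lemma \ref{lem:phase}(i) therefore gives $\varphi=\int f\Gamma\,\dee x+\mathcal E(f)$ on $Q$, where for large $B$
\[
\|\mathcal E(f)\|_\infty\le N^C(\delta\eta+\delta^{-6}\eta^{3/2})\le\eta .
\]
The function $\mathcal E(f)$ is holomorphic, odd, real on the real axis, and depends continuously on $f$. The set $\mathcal X$ is convex and compact in the uniform norm. By Schauder's theorem the map $f\mapsto\mathcal R(\psi-\mathcal E(f))$ has a fixed point in $\mathcal X$. By \eqref{eq:rep} the corresponding layer has the required phase. Its Lipschitz norm is at most $N^{-2}$ when $B$ is large.
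\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:worst}]
If $s\ge1/2$, take $u_{1,2}=\pm N^{-s}\rho(|z|)\cos N\theta$, with $\rho$ a small bump supported in $(1/4,1/2)$. These differ by a rotation, so the Fourier matrices of $\Lambda_{\sigma_1}$ and $\Lambda_{\sigma_2}$ have the same diagonal. Their other non-zero entries have $|j-j'|\ge N$, and \eqref{eq:decay} applies.

Let $s<1/2$. Put $N_1=\lceil N^{1+\eps}\rceil$, $\delta=N^{-\eps}$ and $A=c(\delta/N_1)^s$. Choose a real bump $m$, supported in the unit disc, with
\[
\mathrm{p.v.}\!\iint m(z_1)m(z_2)\Im(z_1-z_2)^{-2}\ne0.
\]
This is possible because the integral is a non-zero multiple of $\int|\hat m|^2\xi_1\xi_2|\xi|^{-2}$.

Consider the layer $Am(z/\delta)$ and rescale $z$ by $\delta$. The operators $K_\pm$ become holomorphic in $(A,\delta,\zeta)$ and are independent of $\zeta$ at $\delta=0$. Their difference is $\delta^2\zeta$ times an operator with the same two properties. The phase is therefore
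\[
c_2(A)\delta^2\zeta+\sum_{p\ge3}c_p(A,\zeta)\delta^p,
\]
and $|c_2(A)|\asymp A^2$ by the formula for $\varphi_2$.

Fix a large $P$. By Vandermonde's determinant there are integers $a_1,\dots,a_P$ with $\sum a_ii^p=0$ for $3\le p\le P+1$ and $\sum a_ii^2\ne0$. Form a group consisting of $|a_i|$ copies of $Am(z/(i\delta))$ for each integer $i\le P$, mirrored when $a_i<0$. Stack $\asymp N$ such groups, with all copies at distance $N^\eps$ from each other and total length at most $N_1$. By Lemma \ref{lem:phase}(ii), if $P$ is large enough the phase $\varphi^{(1)}$ of the stack satisfies
\[
|\varphi^{(1)}(j/N_1)-\beta j|\le N^{-B}\quad\text{for complex }|j|\le N_1/4,
\]
where $\beta$ is real and $|\beta|\asymp A^2\delta^2N/N_1=N^{-2s-O(\eps)}$. Apply Lemma \ref{lem:corr} to $\psi(\zeta)=\beta N\zeta-\varphi^{(1)}(N\zeta/N_1)$. It gives a second layer, with phase $\varphi^{(2)}$, such that
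\begin{equation}\label{eq:twist}
\varphi^{(1)}(j/N_1)+\varphi^{(2)}(j/N)=\beta j+O(e^{-cN}),\qquad j\in\mathbb Z,\ |j|\le N/4 .
\end{equation}

Use $x+i\theta=\log z$ as a conformal coordinate on $D$. Shrink the two layers by the factors $N_1$ and $N$, repeat them periodically in $\theta$, and place them in $-4\le x\le-3$ and $-7\le x\le-6$. For small $c$ the resulting log-conductivity has $C^s$ norm at most $1/2$.

Give each layer a collar of width one on both sides. Consider its minimal Dirichlet energy as a form in the Fourier coefficients of the two traces. Modes couple only if they are congruent modulo $N_1$ or $N$ respectively. As in \eqref{eq:decay}, the form is therefore block diagonal up to $O(e^{-cN})$, and to the same accuracy the two ends decouple for $|j|>N/4$.

For $0<|j|\le N/4$ the block is, again up to $O(e^{-cN})$, the Hermitian matrix in the proof of Lemma \ref{lem:phase}. Indeed, the solutions used there minimise the energy for given values of the $j$th mode at the two ends, and their other modes decay by $e^{-cN}$ across the collars. By \eqref{eq:herm}, mirroring a layer thus has the same effect on its form as multiplying the $j$th coefficient of one trace by $e^{2i\varphi}$. The block $j=0$ is unchanged.

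The energy of the whole disc is obtained by minimising over the intermediate traces. By \eqref{eq:twist}, mirroring both layers changes $\Lambda_\sigma$, up to $O(e^{-cN})$, in the same way as rotating the region $x<-8$ through the angle $2\beta$.

In that region put the log-conductivity $M^{-s}\rho(x)\cos M\theta$, where $M=\lceil1/|\beta|\rceil$ and $\rho$ is a small bump supported in $(-10,-9)$. Let $u_1$ consist of this interior and the mirrored layers. Let $u_2$ consist of the rotated interior and the original layers. The rotation shifts the argument of the cosine by $2+o(1)$ in modulus, so
\[
\|u_1-u_2\|_\infty\gtrsim M^{-s}=N^{-2s^2-O(\eps)}.
\]
Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

\section{Conclusions}\label{sec:conc}
For planar EIT with the complete electrode model we have established the following:
\begin{itemize}
\item A fixed Whittle--Mat\'ern log-Gaussian prior of any smoothness $s$ recovers its own draws with every logarithmic exponent below $s$. For $s<1/2$ this is faster than any method can achieve uniformly over a ball in $C^s$.
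\item Geometric priors recover every binary field in their support, however irregular its interface.
\end{itemize}
The following questions are not settled here:
\begin{itemize}
\item Theorem \ref{thm:rate} and Proposition \ref{prop:avg} place the optimal average-case exponent between $s$ and $3s/2$. We expect that it equals $s$.
\item Theorem \ref{thm:rate} uses a cutoff near the boundary, and concerns a truth drawn from the prior rather than each fixed truth.
\item Theorem \ref{thm:binary} gives no rate, and both theorems use the dimension in an essential way.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AN} K. Abraham and R. Nickl, On statistical Calder\'on problems, \emph{Math. Stat. Learn.} 2 (2019).
\bibitem{AKRT} B. M. Afkham, K. Knudsen, A. K. Rasmussen and T. Tarvainen, A Bayesian approach for consistent reconstruction of inclusions, arXiv:2308.13673.
\bibitem{AC} G. Alessandrini and E. Cabib, EIT and the average conductivity, \emph{J. Inverse Ill-Posed Probl.} 16 (2008).
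\bibitem{ALP} K. Astala, M. Lassas and L. P\"aiv\"arinta, Calder\'on's inverse problem for anisotropic conductivity in the plane, \emph{Comm. Partial Differential Equations} 30 (2005).
\bibitem{AP} K. Astala and L. P\"aiv\"arinta, Calder\'on's inverse conductivity problem in the plane, \emph{Ann. of Math.} 163 (2006).
\bibitem{BFR} T. Barcel\'o, D. Faraco and A. Ruiz, Stability of Calder\'on inverse conductivity problem in the plane, \emph{J. Math. Pures Appl.} 88 (2007).
\bibitem{Bo} J. Bohr, A Bernstein--von-Mises theorem for the Calder\'on problem with piecewise constant conductivities, \emph{Inverse Problems} 39 (2023).
\bibitem{Bor} C. Borell, The Brunn--Minkowski inequality in Gauss space, \emph{Invent. Math.} 30 (1975).
\bibitem{CFR} A. Clop, D. Faraco and A. Ruiz, Stability of Calder\'on's inverse conductivity problem in the plane for discontinuous conductivities, \emph{Inverse Probl. Imaging} 4 (2010); arXiv:0807.4148.
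\bibitem{DS} M. M. Dunlop and A. M. Stuart, The Bayesian formulation of EIT: analysis and algorithms, \emph{Inverse Probl. Imaging} 10 (2016); arXiv:1508.04106.
\bibitem{FKR} D. Faraco, Y. Kurylev and A. Ruiz, $G$-convergence, Dirichlet to Neumann maps and invisibility, \emph{J. Funct. Anal.} 267 (2014).
\bibitem{FP} D. Faraco and M. Prats, Characterization for stability in planar conductivities, \emph{J. Differential Equations} 264 (2018).
\bibitem{GO} A. Gloria and F. Otto, An optimal variance estimate in stochastic homogenization of discrete elliptic equations, \emph{Ann. Probab.} 39 (2011).
\bibitem{Ma} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, \emph{Inverse Problems} 17 (2001).
\bibitem{SCI} E. Somersalo, M. Cheney and D. Isaacson, Existence and uniqueness for electrode models for electric current computed tomography, \emph{SIAM J. Appl. Math.} 52 (1992).
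\bibitem{Ta} L. Tartar, \emph{The General Theory of Homogenization}, Springer, 2009.
\bibitem{Ve} I. N. Vekua, \emph{Generalized Analytic Functions}, Pergamon, 1962.
\bibitem{Rand} \emph{The Calder\'on problem with random conductivities: Lipschitz stability with high probability}, preprint, arXiv:2612.22558.
\end{thebibliography}
\end{document}
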